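\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}

\title{Global Solutions of Laplacian Growth with Prescribed Fjords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which patterns of oil fjords can be left behind by an air bubble that grows for all time in a Hele-Shaw cell without surface tension. For finitely many fjords with nonzero opening angles, the shapes of the fjords in any bounded region are unconstrained. A smooth global solution of diameter $O(\sqrt t)$ exists if and only if a linear differential equation on the circle, built from the asymptotic directions and angles, has a positive solution. We classify these solutions and prove that they become self-similar. For the hyper-logarithmic multi-cut solutions of Abanov, Mineev-Weinstein and Zabrodin this gives an explicit criterion of global existence, with no symmetry assumed, and the exact fjord shapes in terms of Legendre functions. In the $\Z_N$-symmetric case we solve their integral equation by explicit series, find the sharp threshold for breakdown, and express time through a Painlev\'e VI transcendent.
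\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\it Background and motivation.} Laplacian growth (LG) of an air bubble in oil is ill-posed at zero surface tension, and many of its exact solutions end in a cusp. The bubble can fill the whole plane only if it is an ellipse \cite{DF,H86b,Karp}. Any other solution that exists for all time must therefore leave fjords of oil behind. Logarithmic solutions \cite{H86,BP86,MD94} leave fjords with parallel walls, whereas the fjords seen in experiments are often curved and nearly always open at a nonzero angle \cite{Leif}. Nonzero angles occur in the self-similar solutions \cite{BAmar,Tu,AMZ07}, whose interface is singular at the origin, and in related flows in a wedge \cite{R01,MMV}. They also arise in a regularized growth model \cite{Alekseev}.

To describe such fjords, Abanov, Mineev-Weinstein and Zabrodin \cite{AMZ09} introduced multi-cut solutions and reduced them to an integral equation for the conformal map. The equation is linear when the Cauchy densities on the cuts are linear, and they called this case hyper-logarithmic. They did not prove that the equation has a univalent solution or that the solution lasts for all time. They conjectured that hyper-logarithmic fjords have constant opening angles, supporting this by a formal limit and a numerical solution in a $\Z_N$-symmetric example. They also asked whether that example has a closed form.

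We answer these questions by starting from the fjords rather than from the cuts. Theorem~\ref{th1} characterizes the patterns of wedge-like fjords that a global solution can leave behind, and classifies the solutions. Theorem~\ref{th2} applies it to the hyper-logarithmic class, and Theorem~\ref{th3} integrates the symmetric example. To our knowledge, no global existence theorem was available for fjords of general shape with nonzero opening angles.

{\it Formulation of the problem.} Let $B(t)\ni0$ be the bubble, $\Gamma(t)$ its boundary, and $D(t)$ the exterior oil domain. Let $z=f(w,t)=rw+O(1)$, $r>0$, map $|w|>1$ conformally onto $D(t)$, and let $w(z,t)$ be the inverse map. The Green function $G_t=\log|w(z,t)|$ is extended by zero to the bubble. The interface moves with normal velocity
\begin{equation}\label{LG}
V_n=\tfrac12|\nabla G_t|,
\end{equation}
and time is normalized so that $B(t)$ has area $\pi t$. With $f^*(w)=\overline{f(1/\bar w)}$, an equivalent form is $w(f_wf^*_t-f_tf^*_w)=1$. In terms of the Schwarz function $S$, which is analytic near $\Gamma(t)$ and equals $\bar z$ on it, the same law reads $\p_tS=\p_z\log w$ \cite{H92}.

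A {\it global solution} is a family of analytic Jordan curves $\Gamma(t)$, $T\le t<\infty$, which is $C^1$ in $t$ and obeys \eqref{LG}. We identify solutions that agree for large $t$. A global solution has {\it bounded shape} if ${\rm diam}\,B(t)=O(\sqrt t)$. Below, $\chi$ is an indicator function, $\D(z,\rho)$ is a disc, and $C$ denotes various positive constants.

\section{The Potential of the Bubble and Integrals of Motion}
\label{sec:pot}

The integrals of motion of LG \cite{R72} are the Taylor coefficients of
$$
S_+(z)=\frac1{2\pi i}\oint_{\Gamma(t)}\frac{\bar\zeta\,d\zeta}{\zeta-z},\qquad z\in B(t).
$$
We write $t_1=S_+(0)$. It is convenient to encode them in the potential
$$
U_t(z)=\frac1\pi\int_{B(t)}\log|1-z/\zeta|^2\,d^2\zeta .
$$
It satisfies $\Delta U_t=4\chi_{B(t)}$, and $\p_zU_t=\bar z-S_+$ in $B(t)$. By \eqref{LG}, $V_n|dz|/\pi$ is harmonic measure at infinity, so
\begin{equation}\label{Udot}
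\p_tU_t=2G_t\ge0 .
\end{equation}

The bubble can be recovered from its interior potential by an obstacle problem \cite{DF,EE,HM}. We use the following facts (\cite{HM}, Sec.~4; see also \cite{ST}). Let $W$ be a real $C^1$ function with bounded Laplacian and $W/\log|z|\to+\infty$. Let $\hat W_t$ be the largest subharmonic function that is at most $W$ and at most $t\log|z|^2+O(1)$ at infinity. Put
\begin{equation}\label{obst}
u_t=W-\hat W_t\ge0,\qquad K_t=\{u_t=0\}.
\end{equation}
Then $\hat W_t$ is $C^1$, the sets $K_t$ are compact and increase with $t$, and
\begin{equation}\label{facts}
\Delta\hat W_t=\chi_{K_t}\Delta W,\qquad \hat W_t=t\log|z|^2+O(1)\quad(z\to\infty).
\end{equation}
In general $K_t$ is only a weak solution: it may be disconnected or have singular boundary points. The main work below is to exclude this.

\section{Global Solutions with Fjords of General Shape}

\subsection{Fjord Patterns and the Existence Criterion}

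A {\it fjord} with direction $\theta_m$ and opening angle $\pi\beta_m>0$ is a closed region $\F_m$ bounded by one simple $C^3$ curve that tends to infinity at both ends. Outside a large disc it must have the form $\theta_m^-(\rho)\le\theta\le\theta_m^+(\rho)$ in polar coordinates, where
\begin{equation}\label{walls}
(\rho\p_\rho)^k\left[\theta_m^\pm(\rho)-\theta_m\mp\tfrac12\pi\beta_m\right]=O(\rho^{-\delta}),\qquad k=0,1,2,3,
\end{equation}
for some $0<\delta<1$. A {\it pattern} consists of $N\ge1$ disjoint fjords that avoid the origin and whose closed arcs $J_m=\{|\theta-\theta_m|\le\pi\beta_m/2\}$ are disjoint. We put
$$
J=\bigcup_mJ_m,\qquad \Omega=\C\setminus\bigcup_m\F_m,\qquad \Cone=\{\rho e^{i\theta}:\rho>0,\ \theta\notin J\}.
$$
The domain $\Omega$ is simply connected, and $\Cone$ is its asymptotic cone. The arcs complementary to $J$ are the {\it finger arcs}. A global solution {\it leaves the pattern behind} if $\bigcup_tB(t)=\Omega$.

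The criterion involves $2\pi$-periodic $C^1$ solutions of
\begin{equation}\label{g}
g''+4g=4(1-\chi_J).
\end{equation}

\begin{theorem}\label{th1}
Fix a pattern of fjords.

(a) A global solution of bounded shape that leaves it behind exists if and only if \eqref{g} has a strictly positive periodic solution.

(b) Such solutions are in one-to-one correspondence with pairs $(g,t_1)$, where $g>0$ is a periodic solution of \eqref{g} and $t_1\in\C$. As $t\to\infty$, the set $\overline{B(t)}/\sqrt t$ converges in the Hausdorff metric to a star-shaped compact set $K^0$. This set depends only on $g$, and its boundary is analytic away from the origin.

(c) If any global solution, of bounded shape or not, leaves the pattern behind, then \eqref{g} has a nonnegative periodic solution.
\end{theorem}

Before the proof we make the condition more explicit. Periodic solutions of \eqref{g} exist exactly when $\int_Je^{2i\theta}d\theta=0$, that is,
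\begin{equation}\label{closure}
\sum_m\sin(\pi\beta_m)\,e^{2i\theta_m}=0 .
\end{equation}
They are then given by
$$
g(\theta)=1-\frac1\pi\int_J(\pi-x)\sin2x\,d\theta'+\Re(be^{2i\theta}),\qquad b\in\C,
$$
where $x\in[0,2\pi)$ is $\theta-\theta'$ modulo $2\pi$. Since $|(\pi-x)\sin2x|<\pi$, condition \eqref{closure} is sufficient whenever the opening angles add up to at most one radian. On $J_m$ the function $g$ is a pure second harmonic, so positivity requires $\beta_m<1/2$.

For a $\Z_N$-symmetric pattern with $N\ge3$, put $\kappa=2/N$; disjointness means $\beta<\kappa$. Averaging over rotations, we may take $g$ symmetric. With $\theta$ measured from the axis of a finger or of a fjord, respectively, it equals
\begin{equation}\label{gsym}
1-\frac{\sin\pi\beta}{\sin\pi\kappa}\cos2\theta\qquad\text{or}\qquad\frac{\sin\pi(\kappa-\beta)}{\sin\pi\kappa}\cos2\theta .
\end{equation}
It is positive exactly when $\beta<\min(\kappa,1-\kappa)$. This is the range found for symmetric self-similar fingers in \cite{AMZ07}, where the corresponding homogeneous potential also appears.

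\subsection{Necessity of the Criterion}

The symmetric difference of $\Omega$ and $\Cone$ has area $O(R^{2-\delta})$ in $\D(0,R)$. Define
$$
W_1(z)=\frac1\pi\int\left(\log|1-z/\zeta|^2+2\Re\frac z\zeta\right)(\chi_\Omega-\chi_\Cone)(\zeta)\,d^2\zeta .
$$
The kernel is $O(|z/\zeta|^2)$ for large $\zeta$. Hence the integral converges, $\Delta W_1=4(\chi_\Omega-\chi_\Cone)$, and rescaling $\zeta$ shows that $W_1=o(|z|^2)$. Also $W_1$ and $\nabla W_1$ vanish at the origin.

\begin{lemma}\label{lem1}
The functions $W$ with $\Delta W=4\chi_\Omega$, $W(0)=0$ and $|W|\le C(1+|z|^2)$ are exactly
\begin{equation}\label{W}
W=|z|^2g(\arg z)+W_1-2\Re(t_1z),
\end{equation}
where $g$ is a periodic solution of \eqref{g} and $t_1\in\C$.
\end{lemma}

{\it Proof.} The functions \eqref{W} have these properties. Conversely, $V=W-W_1$ satisfies $\Delta V=4\chi_\Cone$, and $\nabla V=O(|z|)$ at infinity by interior estimates. Since $\Cone$ is a cone, $z\cdot\nabla V-2V$ is harmonic. It therefore equals $\Re(p_1z+p_2z^2)$ for some constants $p_1,p_2$. Integration along rays gives
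$$
V=|z|^2g(\arg z)-\Re(p_1z)+\Re(p_2z^2)\log|z| .
$$
Quadratic growth forces $p_2=0$, and then $\Delta V=4\chi_\Cone$ is \eqref{g}. $\square$

Now let a global solution leave the pattern behind. By \eqref{Udot}, $U_t\ge U_T\ge-C$. Since $U_t(0)=0$ and $0\le\Delta U_t\le4$, Harnack's inequality gives $U_t\le C(1+|z|^2)$ uniformly in $t$. Thus $U_t$ increases to a function $W$ of the form \eqref{W}. The bound $W\ge-C$ gives $g\ge0$, which proves (c).

If $B(t)\subset\D(0,M\sqrt t)$, then $W\ge U_t\ge t\log4$ on the circle $|z|=3M\sqrt t$. Hence $g>0$. By \eqref{Udot}, $W=U_t$ on $\overline{B(t)}$ and $W>U_t$ elsewhere. The maximum principle in $D(t)$ shows that no competitor in the obstacle problem exceeds $U_t$. So $\hat W_t=U_t$ and $K_t=\overline{B(t)}$, and the solution is determined by $(g,t_1)$. Conversely, $S_+=\bar z-\p_zW$ determines $(g,t_1)$, because two functions \eqref{W} differ by a harmonic polynomial.

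It remains to show that every pair $(g,t_1)$ with $g>0$ gives a global solution with the stated properties.

\subsection{The Weak Solution and Its Long-Time Behavior}

Fix such a pair, define $W$ by \eqref{W}, and define $u_t,K_t$ by \eqref{obst} for $t\ge1$. Then
\begin{equation}\label{growth}
C^{-1}|z|^2-C\le W\le C(1+|z|^2),\qquad \Delta u_t=4\chi_{\Omega\setminus K_t}.
\end{equation}
For functions with uniformly bounded Laplacians, locally uniform convergence implies local $C^1$ convergence. We use this without further comment.

{\it Location of $K_t$.} Inside $\F_m$ the function $u_t$ is harmonic, nonnegative and unbounded, hence positive. Its gradient vanishes at each of its zeros, so Hopf's lemma excludes zeros on $\p\F_m$. Thus $K_t\subset\Omega$, and by \eqref{facts} its area is $\pi t$. Since $u_t$ is subharmonic, $\C\setminus K_t$ has no bounded component. We denote its Green function with pole at infinity by $G_t$.

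We have $\hat W_t\le W\le Ct$ on $\D(0,\sqrt t)$, and so $\hat W_t\le Ct+t\log(|z|^2/t)$ outside this disc. Comparison with \eqref{growth} gives
\begin{equation}\label{diam}
K_t\subset\D(0,M\sqrt t)
\end{equation}
for some $M\ge1$ independent of $t$.

We also need the usual nondegeneracy property:
\begin{equation}\label{nondeg}
z\in\overline{\{u_t>0\}},\quad\overline{\D(z,\rho)}\subset\Omega\quad\Longrightarrow\quad\sup_{\D(z,\rho)}u_t\ge\rho^2 .
\end{equation}
It follows from the maximum principle for $u_t-|\cdot-z'|^2$ on $\{u_t>0\}\cap\D(z',\rho)$, where $u_t(z')>0$ and $z'\to z$.

{\it Decay of $u_t$.} For $s>t$ the function $u_t-u_s=\hat W_s-\hat W_t$ is nonnegative and vanishes on $K_t$. It is subharmonic off $K_t$, harmonic off $K_s$, and equals $2(s-t)\log|z|+O(1)$ at infinity. Therefore
\begin{equation}\label{Gbounds}
2(s-t)G_s\le u_t-u_s\le2(s-t)G_t .
\end{equation}
On the circle $|z|=2M\sqrt s$ we have $G_s\ge\log2$ and $u_s\le W-\min W\le Cs$. Since $u_s$ is subharmonic and vanishes on $K_s$, it follows that $u_s\le CsG_s$ inside this circle. With $s=2t$, inequality \eqref{Gbounds} now gives $u_t\ge(1+C^{-1})u_{2t}$ there. Iterating from $t=R^2$, we find $\gamma>0$ such that
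\begin{equation}\label{decay}
\sup_{\D(0,R)}u_t\le CR^2(R^2/t)^\gamma,\qquad1\le R^2\le t .
\end{equation}
By \eqref{nondeg}, each compact subset of $\Omega$ lies in the interior of $K_t$ for large $t$.

{\it The scaling limit.} Let $u^0,K^0$ solve the obstacle problem for $W^0=|z|^2g$ at $t=1$. The arguments above show that $K^0\subset\Cone\cup\{0\}$, that $\C\setminus K^0$ is connected, and that \eqref{nondeg} holds for discs in $\Cone$.

Suppose two obstacles differ by at most $\epsilon$ on a disc containing both coincidence sets. By the maximum principle, their minorants then differ by at most $\epsilon$ everywhere. Since $W(\sqrt t\,z)/t\to W^0$, \eqref{diam} gives
\begin{equation}\label{scaling}
u_t(\sqrt t\,z)/t\to u^0(z)\quad\text{locally uniformly.}
\end{equation}

The function $v=z\cdot\nabla u^0-2u^0$ is continuous and vanishes on $K^0$. Off $K^0$ it equals $2\hat W^0_1-z\cdot\nabla\hat W^0_1$, which is harmonic and tends to $+\infty$. Hence
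\begin{equation}\label{v}
v>0\quad\text{on }\C\setminus K^0 .
\end{equation}
In particular $u^0$ is nondecreasing along rays, so $K^0$ is star-shaped.

\subsection{Regularity of the Interface}

We use Caffarelli's directional monotonicity argument \cite{Caff,PSU} in the following form.

\begin{lemma}\label{lem2}
Let $u\ge0$ and $\psi$ be continuous on $\overline{\D(z_*,2\rho)}$, with $\psi=0$ wherever $u=0$. Suppose that $\Delta u\ge2$ and $\Delta\psi\le1$ on $\{u>0\}$ in the sense of distributions. If $\psi-u\ge-\rho^2/4$ throughout the disc, then $\psi\ge u$ on $\D(z_*,\rho)$.
\end{lemma}

{\it Proof.} If $\psi(z')<u(z')$ with $z'\in\D(z_*,\rho)$, then $u(z')>0$. The function $\psi-u+|z-z'|^2/4$ is superharmonic on $\{u>0\}\cap\D(z',\rho)$, nonnegative on the boundary of this set, and negative at $z'$. This is impossible. $\square$

Let $u\ge0$ be $C^1$ with $\Delta u=4$ on $\{u>0\}$. Call a point of $\p\{u>0\}$ {\it regular} if, for some constant vector $e$,
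\begin{equation}\label{reg}
e\cdot\nabla u\ge|\nabla u|+u
\end{equation}
in a neighborhood of it. This notion is invariant under rescaling, and it has two further properties.

First, it is stable. The function $\psi=e\cdot\nabla u-|\nabla u|$ is superharmonic on $\{u>0\}$. So, by Lemma~\ref{lem2}, if \eqref{reg} holds on $\D(z_*,2\rho)$, it holds on $\D(z_*,\rho)$ for every solution sufficiently $C^1$-close to $u$.

Second, the boundary is an analytic arc near a regular point, with $\{u>0\}$ on one side. Indeed, \eqref{reg} makes $u$ nondecreasing in an open cone of directions, so $\{u=0\}$ is locally a Lipschitz subgraph. The function $\bar z-\p_zu$ is holomorphic in $\{u>0\}$, continuous up to the boundary, and equal to $\bar z$ there. By Sakai's theorem \cite{Sakai}, at a non-isolated boundary point of an open set carrying such a function, either the boundary is a regular analytic arc with the set on one side, or the complement has zero density. The Lipschitz property excludes the second case.

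\begin{lemma}\label{lem3}
Every point of $\p K^0\setminus\{0\}$ is regular. There is a time $T$ such that every point of $\p K_t$ is regular for all $t\ge T$.
\end{lemma}

{\it Proof.} Let $z_*\in\p K^0\setminus\{0\}$, and choose a closed disc of radius $2\rho$ about $z_*$ inside $\Cone$. The part of the disc where $|\nabla u^0|+u^0\ge\rho^2/4$ is compact and disjoint from $K^0$. By \eqref{v}, Lemma~\ref{lem2} applies to $\psi=Cv-|\nabla u^0|$ for large $C$. It gives $Cz\cdot\nabla u^0\ge|\nabla u^0|+u^0$ near $z_*$. On a smaller disc this implies \eqref{reg} with $e=2Cz_*$.

For the second statement, suppose that $z_n\in\p K_{T_n}$ are not regular and $T_n\to\infty$. By \eqref{diam} we may assume that $z_n/\sqrt{T_n}$ converges.

If the limit is nonzero, it lies in $K^0\cap\Cone$ by \eqref{scaling}, and on $\p K^0$ by \eqref{nondeg}. It is therefore regular. By stability, $z_n$ is regular for large $n$, a contradiction.

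If the limit is zero, pass to a subsequence on which $z_n$ is bounded or tends to infinity. Put $\rho_n=1$ or $\rho_n=|z_n|$, respectively, and assume that $z_n/\rho_n\to z_*$. By \eqref{decay}, the functions $u^{(n)}(z)=u_{T_n}(\rho_nz)/\rho_n^2$ tend to zero locally uniformly. By \eqref{nondeg}, the distance from $z_n/\rho_n$ to $\p\Omega/\rho_n$ tends to zero. Near $z_*$, the curves $\p\Omega/\rho_n$ converge in $C^3$ to a curve through $z_*$. This is a fixed wall in the first case and, by \eqref{walls}, a ray in the second. Let $\nu$ be its unit normal at $z_*$, pointing into the fjord.

Put
$$
d_n={\rm dist}(\cdot,\Omega/\rho_n),\qquad\tilde u_n=u^{(n)}+2d_n^2 .
$$
The functions $\tilde u_n$ and $u^{(n)}$ have the same zeros. Where $\tilde u_n>0$, its Laplacian is $4$ in $\Omega/\rho_n$ and $4+4d_n\Delta d_n$ in the fjord. On a fixed small disc about $z_*$, this function is at least $2$ and has a Lipschitz constant $L\ge1$ independent of $n$. With $\epsilon=1/(3L)$, the function
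$$
\psi_n=\epsilon\,(2\nu\cdot\nabla\tilde u_n-|\nabla\tilde u_n|)
$$
therefore satisfies $\Delta\psi_n\le1$ on $\{\tilde u_n>0\}$. Here we used Kato's inequality $\Delta|\nabla\tilde u_n|\ge-|\nabla\Delta\tilde u_n|$.

Writing $d=\lim d_n$, we have, uniformly near $z_*$,
$$
\psi_n-\tilde u_n\to4\epsilon d\,(2\nu\cdot\nabla d-1)-2d^2 .
$$
The limit is nonnegative on a small disc. Lemma~\ref{lem2} gives $\psi_n\ge\tilde u_n$ on a fixed disc about $z_*$ for large $n$. Near $z_n/\rho_n$ we have $d_n=0$, so this is \eqref{reg} for $u^{(n)}$ with $e=2\nu$. Again $z_n$ is regular, a contradiction. $\square$

Lemma~\ref{lem3} shows that $K^0\setminus\{0\}$ lies in the closure of the interior of $K^0$. Together with \eqref{nondeg} and \eqref{scaling}, this gives the Hausdorff convergence $K_t/\sqrt t\to K^0$.

\subsection{Connectedness and the Equation of Motion}

For $t\ge T$, the set $K_t$ has analytic boundary and connected complement. It is therefore a finite union of disjoint closed Jordan domains. We show that there is only one.

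Fix $t_*\ge T$. By \eqref{Gbounds}, $u_t$ depends continuously on $t$. Using stability and a partition of unity, we obtain a smooth vector field $e(z)$ near $\p K_{t_*}$ for which \eqref{reg} holds for all $u_t$ with $t$ near $t_*$. Since $\nabla u_{t_*}/|\nabla u_{t_*}|$ tends to the outer normal at the boundary, this field is transversal to $\p K_{t_*}$. Short trajectories of $e$ therefore fill a collar of $\p K_{t_*}$.

Let $K'$ be $K_{t_*}$ with the open collar removed. For $t$ near $t_*$, continuity and \eqref{nondeg} show that $K_t$ contains $K'$ and lies in the union of $K'$ and the collar. Since $u_t$ is nondecreasing along trajectories, $K_t$ retracts onto $K'$ along them. Thus the inclusions $K_t\subset K_s$ induce bijections of components for nearby times, and hence for all $T\le t<s$.

The set $K_T$ lies in a connected compact subset of $\Omega$, which lies in $K_s$ for large $s$. So $K_T$ is connected, and so is every later $K_t$.

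Let $B(t)$ be the interior of $K_t$, and increase $T$ so that $0\in B(T)$. The collar argument shows that $\p K_t$ varies continuously. By Carath\'eodory's theorem, $f(w,t)$ is continuous in $t$, locally uniformly in $|w|>1$. Hence \eqref{Gbounds} gives $\p_tu_t=-2G_t$ in $D(t)$. The Schwarz function in $D(t)\cap\Omega$ is $S=\bar z-\p_zu_t$, so
\begin{equation}\label{Sdot}
\p_tS=\p_z\log w .
\end{equation}

We must still extend \eqref{Sdot} to the interface. Choose $\rho>1$ so that $f(\cdot,t)$ maps $1<|w|\le\rho$ into $\Omega$ for $t$ near $t_*$. The formula $f(w,t)=\overline{S(f(1/\bar w,t),t)}$ continues $f$ to the annulus $1/\rho\le|w|\le\rho$. The continuation is continuous in $t$ on both boundary circles, and therefore throughout the annulus.

It follows that $S$ and $w$ are holomorphic in a fixed neighborhood of $\Gamma(t_*)$ and continuous in $t$. The time-integrated form of \eqref{Sdot} extends to this neighborhood by analytic continuation. So $S$ is $C^1$ in $t$, and the curve $S=\bar z$ moves differentiably. If $n$ is its unit normal, then $\p_zS=-\bar n^2$ on the curve, and differentiation gives $\p_tS=2V_n\bar n$. Since $\p_z\log w=|\nabla G_t|\,\bar n$ there, \eqref{LG} follows.

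Finally, $\hat W_t-U_t$ is harmonic and bounded, hence constant. Therefore
\begin{equation}\label{SW}
S_+=\bar z-\p_zW\quad\text{in }\Omega .
\end{equation}
This completes the proof of Theorem~\ref{th1}.

\section{Multi-Cut Solutions with Linear Cauchy Densities}

We now consider integrals of motion of the form
\begin{equation}\label{hyper}
S_+(z)=t_1+\mu z+\sum_{m=1}^Nc_m(z-b_m)\log(1-z/z_m),
\end{equation}
with the logarithms vanishing at the origin. The hyper-logarithmic solutions of \cite{AMZ09} correspond to $b_m=0$. We parametrize the constants by
\begin{equation}\label{param}
c_m=\frac{\sin\pi\beta_m}\pi\,e^{-2i\theta_m},\qquad z_m-b_m=e^{i\theta_m}(p_m+iq_m),
\end{equation}
and assume $0<\beta_m<1/2$, $p_m>0$ and $q_m$ real. The relation between a linear jump and an angle is known from the self-similar case \cite{AMZ07}.

\subsection{The Shape of a Fjord}

Let $P_\nu$ be the Legendre function, analytic off $(-\infty,-1]$ with $P_\nu(1)=1$. We use its standard representations \cite{DLMF}. Define
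\begin{equation}\label{phi}
\varphi_m(\xi)=b_m+e^{i\theta_m}\left[p_mP_{\beta_m}(\xi)+iq_mP_{-\beta_m}(\xi)\right],\qquad\Re\xi\ge0 .
\end{equation}

\begin{lemma}\label{lem4}
The map $\varphi_m$ is injective with nonzero derivative. Its image $\F_m$ is a fjord with direction $\theta_m$ and opening angle $\pi\beta_m$. The Schwarz function $S_m$ of $\p\F_m$ continues to $\F_m$ cut along $\varphi_m([1,\infty))$, and is $O(|z|)$ at infinity. The difference $S_m-c_m(z-b_m)\log(z_m-z)$ is holomorphic in $\F_m$.
\end{lemma}

{\it Proof.} Drop the index and take $b=\theta=0$. From $P_\nu={}_2F_1(-\nu,1+\nu;1;(1-\xi)/2)$, Euler's transformation and Euler's integral give
$$
(1+\xi)P_\nu'(\xi)=(1+\nu)\frac{\sin\pi\nu}\pi\int_0^1\left(\frac x{1-x}\right)^\nu\left(1-\frac x2+\frac{x\xi}2\right)^\nu dx .
$$
For $\nu=\pm\beta$ the integral is nonzero, and its argument is at most $\pi\beta/2<\pi/4$ in absolute value. Hence $\Re[e^{\pm i\pi/4}(1+\xi)\varphi']>0$, with the upper sign for $q\ge0$ and the lower sign for $q<0$. The function $\log(1+\xi)$ maps $\Re\xi\ge0$ onto a convex set. Integrating along segments in that set proves injectivity.

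At infinity, $P_\nu$ is a combination of $\xi^\nu$ and $\xi^{-1-\nu}$ multiplied by convergent series in $\xi^{-2}$. So $\varphi=C\xi^\beta(1+O(\xi^{-2\beta}))$ with $C>0$, and the expansion may be differentiated. This proves \eqref{walls}.

On the imaginary axis $\bar\xi=-\xi$, so
$$
S(\varphi(\xi))=pP_\beta(-\xi)-iqP_{-\beta}(-\xi),
$$
which is $O(|\varphi|)$ at infinity. The connection formula states that
$$
P_\nu(-\xi)-\frac{\sin\pi\nu}\pi P_\nu(\xi)\log(1-\xi)
$$
is holomorphic in $\Re\xi>-1$. Applying it with $\nu=\pm\beta$ shows that $S(\varphi)-c\varphi\log(1-\xi)$ is holomorphic. Since $\varphi(1)=p+iq$, the last assertion follows. $\square$

\subsection{The Criterion in Terms of Integrals of Motion}

Assume that the fjords \eqref{phi} form a pattern, and draw the cuts of \eqref{hyper} inside them. If $\sum_mc_m=0$, then $S_+(z)/z$ has a limit $\mu_j$ as $z\to\infty$ along the $j$-th finger arc. It is $\mu_j=\mu+\lim\sum_mc_m\log(1-z/z_m)$.

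\begin{theorem}\label{th2}
A global solution of bounded shape with integrals of motion \eqref{hyper} that leaves the fjords \eqref{phi} behind exists if and only if
\begin{equation}\label{crit}
\sum_mc_m=0\qquad\text{and}\qquad\Re(\mu_je^{2i\theta})<1\ \text{ on the closure of the $j$-th finger arc, for every } j .
\end{equation}
Every global solution of bounded shape that leaves these fjords behind has integrals of motion of the form \eqref{hyper}.
\end{theorem}

{\it Proof.} The condition $\sum_mc_m=0$ is the complex conjugate of \eqref{closure}. Assume it, and take any $W$ of the form \eqref{W}, with $g$ not necessarily positive.

Define $\Phi=\bar z-\p_zW$ in $\Omega$ and $\Phi=S_m-\p_zW$ in $\F_m$. This function is continuous across the walls and holomorphic on both sides of them. By Lemma~\ref{lem4}, $\Phi-\sum_mc_m(z-b_m)\log(1-z/z_m)$ is entire. It is $O(|z|\log|z|)$ at infinity, so it is linear. Thus $\Phi$ has the form \eqref{hyper}. Adding $\Re(be^{2i\theta})$ to $g$ shifts $\mu$ by $-b$, so each pair $(t_1,\mu)$ occurs exactly once.

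Letting $z\to\infty$ in $\p_zW=\bar z-\Phi$ gives $g=1-\Re(\mu_je^{2i\theta})$ on the $j$-th finger arc. On $J_m$, which has length less than $\pi/2$, $g$ is a second harmonic. It is positive there if it is positive at both ends. Hence $g>0$ is equivalent to the inequalities in \eqref{crit}. Theorem~\ref{th1} and \eqref{SW} finish the proof. $\square$

The conformal map of this solution is a univalent solution, for all $t\ge T$, of the integral equation of \cite{AMZ09}.

For radial data, $b_m=q_m=0$, the fjord is the image of the right half-plane under
$$
z=z_mP_{\beta_m}(\xi).
$$
Laplace's integral for $P_\beta$ shows that it avoids the origin and lies in the sector $\arg z\in J_m$. These fjords therefore form a pattern as soon as the arcs $J_m$ are disjoint. The stagnation point is
$$
z_mP_{\beta_m}(0)=\frac{\sqrt\pi\,z_m}{\Gamma(1+\beta_m/2)\,\Gamma((1-\beta_m)/2)} .
$$
For small $\beta_m$ it equals $z_m(1-\beta_m\log2+\dots)$, in agreement with the known formula for a logarithmic fjord \cite{MD94}.

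\subsection{Example: Exact Integration in the $\Z_N$-Symmetric Case}

Let $N\ge3$, $\kappa=2/N$, $\omega=e^{2\pi i/N}$, $c>0$ and $\lambda>0$. Take
$$
S_+(z)=cz\sum_{m=0}^{N-1}\omega^{-2m}\log\left(1-\frac z{\lambda\omega^m}\right).
$$
It is shown in \cite{AMZ09} that the conformal map of a symmetric bubble with these integrals of motion is $f(w)=rwF(w^{-N})$, where
\begin{equation}\label{inteq}
F(\zeta)=1-c\zeta\int_0^\alpha\frac{x^{-\kappa}F(x)\,dx}{1-x\zeta},\qquad r=\frac{\lambda\alpha^{\kappa/2}}{F(\alpha)} .
\end{equation}
The parameter $\alpha\in(0,1)$ depends on time. Write $F=\sum_{k\ge0}f_k\zeta^k$ with $f_0=1$. For finite sets $I$ of nonnegative integers, define
$$
m_I=\prod_{j\in I}c\,\alpha^{2j-\kappa}\ \frac{\prod_{i<j\in I}(j-i)^2}{\prod_{i,j\in I}(i+j-\kappa)},\qquad\tau_n=\sum_{I\subset\{n,n+1,\dots\}}m_I,\qquad Z=\frac{\tau_0}{\tau_1},
$$
where $m_\emptyset=1$.

\begin{theorem}\label{th3}
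(a) For each $\alpha\in(0,1)$, the integral equation in \eqref{inteq} has a unique solution. Its coefficients, for $k\ge1$, are
\begin{equation}\label{fk}
f_k=\frac{\alpha^{-k}}{\tau_1}\sum_{k\in I\subset\{1,2,\dots\}}m_I\prod_{j\in I}\frac{j(j+k-\kappa)}{j-\kappa}\prod_{i\in I\cup\{0\},\,i\ne k}\frac1{i-k}.
\end{equation}
Whenever $f$ is the conformal map of a bubble containing the origin,
\begin{equation}\label{rt}
r^2=\frac{c\lambda^2}{\alpha Z'(\alpha)},\qquad t=\frac{Nc\lambda^2}2(1+\eps),\qquad\eps=\frac{\kappa Z(\alpha)}{\alpha Z'(\alpha)} .
\end{equation}

(b) If $\pi c<\sin\pi\kappa$, then $f$ is univalent for all $\alpha\in(0,1)$, with a star-shaped analytic interface. It solves LG, and $t$ increases from $0$ to $\infty$ with $\alpha$. If $\pi c\ge\sin\pi\kappa$, every bubble given by \eqref{inteq} and containing the origin has $t<Nc\lambda^2/2$.

(c) As a function of $x=(1+\alpha)^2/(4\alpha)$, the quantity $\Lambda=x+\sqrt{x(x-1)}/\eps$ solves the sixth Painlev\'e equation with parameters $(\kappa^2/2,-1/8,1/8,1/2)$.
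\end{theorem}

We prove (a) and (b) here and (c) in the Appendix. The use of a Wronskian extends the treatment of the self-similar case in \cite{AMZ07}.

{\it The linear system.} With $H_{jk}=\alpha^{j+k-\kappa}/(j+k-\kappa)$, equation \eqref{inteq} is
$$
f_j+c\sum_{k\ge0}H_{jk}f_k=0,\qquad j\ge1 .
$$
The block $j,k\ge1$ of $H$ is a Gram matrix of trace class, so the solution exists and is unique. By Cauchy's determinant formula, $m_I$ is the principal minor of $cH$ on $I$. Hence $\tau_n=\det(1+cH)_{j,k\ge n}$, and the series converge absolutely.

Expanding Cramer's rule in principal minors gives $\tau_1f_k=\sum_{I\ni k}m_Ix_k^I$. Here $x_0^I=1$ and $\sum_{k\in I\cup\{0\}}H_{jk}x_k^I=0$ for $j\in I$. The rational function $\sum_kx_k^I\alpha^k/(y+k-\kappa)$ of $y$ vanishes on $I$ and has residue $1$ at $y=\kappa$. It therefore equals
$$
\prod_{j\in I}\frac{j\,(y-j)}{\kappa-j}\prod_{i\in I\cup\{0\}}\frac1{y+i-\kappa}.
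$$
Its residues give \eqref{fk}.

The ratio $Z$ is the Schur complement $1+c\sum_{k\ge0}H_{0k}f_k$. This is the stationary value of the quadratic form of $1+cH$ subject to $f_0=1$. Differentiating it, we get
\begin{equation}\label{Zprime}
\alpha Z'(\alpha)=c\,\alpha^{-\kappa}F(\alpha)^2,
\end{equation}
which proves the formula for $r^2$.

{\it The Wronskians.} Put $\eta=w^N=e^\ell$, $\alpha=e^{-s}$ and $A=\pi c/\sin\pi\kappa$. By \eqref{inteq}, $F(\eta)$ is analytic off $[1/\alpha,\infty)$, and its jump on this cut is $-2\pi ic\,\eta^\kappa F(1/\eta)$. Near $\eta=1/\alpha$ and $\eta=\infty$, respectively,
\begin{align}
F(\eta)&=c\,\eta^\kappa F(1/\eta)\log(1-\alpha\eta)+\text{holomorphic},\label{loc1}\\
F(\eta)&=A(-\eta)^\kappa F(1/\eta)+Z+O(1/\eta).\label{loc2}
\end{align}
The remainder in \eqref{loc2} is holomorphic in $1/\eta$. To obtain it, write $F(\eta)=1+c\int_0^\alpha x^{-\kappa}F(x)\,dx/(x-\zeta)$ with $\zeta=1/\eta$. Then subtract $F(\zeta)$ from $F(x)$ and use $\int_0^\infty x^{-\kappa}dx/(x-\zeta)=\pi(-\zeta)^{-\kappa}/\sin\pi\kappa$.

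Across each cut, one of $f,f^*$ changes by a constant multiple of the other. Their Wronskian is therefore single-valued. After division by $r^2$ it is
$$
E(\eta)=\kappa F(\eta)F(1/\eta)-\eta F'(\eta)F(1/\eta)-\eta^{-1}F'(1/\eta)F(\eta).
$$
This function is invariant under $\eta\to1/\eta$. Its simple poles and its value at infinity follow from \eqref{Zprime}--\eqref{loc2}, and give
\begin{equation}\label{E}
E=\kappa Z+\alpha Z'(\alpha)\,\frac{\sinh s}{\cosh s-\cosh\ell}.
\end{equation}
On the unit circle, $r^2E=\kappa\Re(wf_w\bar f)$. The mean value of $\Re(wf_w\bar f)$ is $t$, and the fraction in \eqref{E} is a Poisson kernel. This proves the formula for $t$.

Where $F(\alpha)\ne0$, let $y(\ell,s)=(f,f^*)/(\lambda\sqrt c)$ and write $a\wedge b=a_1b_2-a_2b_1$. From now on a prime on $\eps$ means $d/ds$. With $h=\cosh s-\cosh\ell$,
\begin{equation}\label{wr}
y_\ell\wedge y=\eps+\frac{\sinh s}h,\qquad y_s\wedge y=-\frac{\sinh\ell}h,\qquad y_\ell\wedge y_s=\frac{\eps'}2 .
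\end{equation}
The first identity is \eqref{E}. For the second, the jump coefficients do not depend on $s$, so $y_s\wedge y$ is rational in $\eta$. It is odd in $\ell$ and bounded at infinity, and \eqref{loc1} fixes its poles. The third follows from $2y_\ell\wedge y_s=\p_s(y_\ell\wedge y)-\p_\ell(y_s\wedge y)$. It says that $w(f_wf^*_s-f_sf^*_w)=dt/ds$, which is the LG equation.

{\it The threshold.} Suppose that $F\ge0$ on $[0,\alpha]$. Then $F\ge1$ on the negative axis, by \eqref{inteq}. The ratio $x^\kappa F(-1/x)/F(-x)$ equals $1$ at $x=1$ and, by \eqref{loc2}, tends to $A$ as $x\to0$. Integrating its logarithmic derivative gives
\begin{equation}\label{key}
\int_0^1\frac{E(-x)}{F(-x)F(-1/x)}\,\frac{dx}x=-\log A .
\end{equation}
By \eqref{E}, $E(-x)$ is nondecreasing on $(0,1]$ and starts from $\kappa Z$. Also, $E(-1)$ is the minimum of $E$ on the unit circle.

If $A\ge1$ and the bubble contains the origin, then $F>0$ on $[0,\alpha]$ and $E(-x)$ is strictly increasing. So \eqref{key} forces $Z<0$, that is, $t<Nc\lambda^2/2$.

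Let $A<1$. Consider the set of $\alpha$ for which $F$ has no zeros in the closed unit disc. It is open and contains all small $\alpha$. At any point of its closure in $(0,1)$ we have $F\ge0$ on $[0,\alpha]$. Then \eqref{key} gives $E(-1)>0$, and so $E>0$ on the whole unit circle. A zero of $F$ on the circle would be a zero of $E$, so there is none. By Hurwitz's theorem there is none inside either. The set is thus all of $(0,1)$.

Consequently $f$ has no zeros in $|w|\ge1$, and $\arg f$ increases strictly along the unit circle. Hence $f$ is univalent and the interface is star-shaped and analytic.

If $\eps'$ vanished, \eqref{wr} would give $\Re(f_s/wf_w)=0$ on the circle. This quotient is holomorphic outside the circle and real at infinity, so $f_s\equiv0$. That contradicts $f(e^{s/N},s)=\lambda$. So $t$ is strictly monotone, and $t\sim\lambda^2\alpha^\kappa$ as $\alpha\to0$.

Finally, define $\beta<1/2$ by $\sin\pi\beta=\pi c$. Then $\beta<\min(\kappa,1-\kappa)$, so the function \eqref{gsym} is positive. Theorems~\ref{th1} and \ref{th2}, with this $g$ and $t_1=0$, provide a symmetric solution for all large $t$ with the given $S_+$. Its map obeys \eqref{inteq}, so by uniqueness it belongs to our family. Thus $t$ is unbounded, and (b) is proved.

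\section{Discussion and Conclusion}

We close with comments on three points:
\begin{itemize}
\item the existence criterion \eqref{g};
\item the Legendre fjords \eqref{phi};
\item the exact solution \eqref{fk}, \eqref{rt}.
\end{itemize}

{\it The existence criterion.} Any admissible pattern stays admissible when its fjords are bent arbitrarily in a bounded region, as long as they remain smooth and disjoint. Curved and non-parallel walls are thus compatible with smooth growth for all time. The constraints are global. For example, \eqref{closure} rules out a single wedge-like fjord of angle less than $\pi/2$, and also two opposite ones. Since a continuum of angles is allowed, the equation without surface tension does not by itself select the angle measured in \cite{Leif}.

{\it The Legendre fjords.} Under condition \eqref{crit}, Theorem~\ref{th2} proves the conjecture of \cite{AMZ09} that hyper-logarithmic fjords have a constant asymptotic opening angle. The angle is $\arcsin(\pi|c_m|)$. The limiting shape of each fjord depends only on its own constants $c_m,b_m,z_m$. The other fjords enter only through disjointness and \eqref{crit}.

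{\it The exact solution.} The problem treated numerically in \cite{AMZ09} is solved by convergent series and is governed by Painlev\'e VI. Fredholm determinants and Cauchy-determinant expansions of Painlev\'e VI tau functions are known in other settings \cite{BD,GL}. Here the transcendent gives the area of the bubble.

Our results have three limitations. Theorem~\ref{th1} does not cover zero opening angles. It leaves open whether solutions of unbounded shape exist when \eqref{g} has a nonnegative but no positive solution. The starting time $T$ comes from a compactness argument and is not explicit, except in the symmetric example, where the solution exists for all $t>0$.

\appendix

\section{Derivation of the Painlev\'e VI Equation}

The mechanism is the classical one of Fuchs \cite{Fuchs}: the monodromy of $y$ does not depend on $s$, and the zero of the Wronskian is an apparent singularity. We give a direct derivation.

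Put $X=\cosh s$ and $Y=\sinh s$, so that $\sinh^2\ell=h^2-2Xh+Y^2$. The linear relation among three vectors in a plane, together with \eqref{wr}, gives
\begin{equation}\label{lax}
(\eps h+Y)\,y_s=-\sinh\ell\;y_\ell+\tfrac12\eps'h\,y .
\end{equation}
By \eqref{loc1} and \eqref{loc2}, every wedge product of derivatives of $y$ is rational in $\eta$, with poles only at $h=0$.

The product $y_\ell\wedge y_{\ell s}$ is odd in $\ell$ and has poles of order at most two. By \eqref{loc2}, its value at infinity is $\kappa^2/4$ times that of $y_s\wedge y$. Hence, for some $j=j(s)$,
$$
y_\ell\wedge y_{\ell s}=-\sinh\ell\;\frac{\kappa^2h/4+j}{h^2}.
$$
Differentiating \eqref{wr} in $s$ and writing $K=y_s\wedge y_{\ell s}$, we also have
$$
y_{\ell s}\wedge y=\frac{\eps'}2+\frac Xh-\frac{Y^2}{h^2},\qquad y_{ss}\wedge y=\frac{Y\sinh\ell}{h^2},\qquad y_\ell\wedge y_{ss}=\frac{\eps''}2+K .
$$
Now take the wedge product of \eqref{lax} with $y_{\ell s}$ and with $y_{ss}$:
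\begin{align*}
(\eps h+Y)\,h^2K&=\Pi(h):=(h^2-2Xh+Y^2)\left(\tfrac14\kappa^2h+j\right)-\tfrac12\eps'h\left(\tfrac12\eps'h^2+Xh-Y^2\right),\\
(\eps h+Y)\,y_s\wedge y_{ss}&=-\sinh\ell\left(\tfrac12\eps''+K+\frac{\eps'Y}{2h}\right).
\end{align*}

Evaluate at $h_0=-Y/\eps$. There $\sinh^2\ell=Y^2Q/\eps^2$, where
$$
Q=\eps^2+2\eps\coth s+1 .
$$
Neither $\eps$ nor $Q$ vanishes identically, because $1+\eps\sim(\kappa/c)e^{-\kappa s}$ as $s\to\infty$. We may therefore assume both are nonzero and extend the result by analyticity.

The first equation gives $\Pi(h_0)=0$, that is,
$$
\tfrac14\kappa^2h_0+j=-\frac{Y\eps'}{2\eps Q}\left(\tfrac12\eps'-\eps\coth s-\eps^2\right).
$$
It also gives $K(h_0)=\eps\,\p_h\Pi(h_0)/Y^2$. The second equation gives $\eps''=\eps\eps'-2K(h_0)$. Eliminating $j$, we obtain
\begin{equation}\label{ode}
\eps''=\left(\frac1{2\eps}+\frac{\eps+\coth s}Q\right)\eps'^2-\frac{2\eps\eps'}{Q\sinh^2s}-\frac{\kappa^2Q}{2\eps}.
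\end{equation}

For $x=\cosh^2(s/2)$ and $\Lambda=x+Y/(2\eps)$ we have $x(x-1)=Y^2/4$ and $\Lambda(\Lambda-1)=Y^2Q/(4\eps^2)$. Substitution turns \eqref{ode} into
\begin{multline*}
\Lambda_{xx}=\frac12\left(\frac1\Lambda+\frac1{\Lambda-1}+\frac1{\Lambda-x}\right)\Lambda_x^2-\left(\frac1x+\frac1{x-1}+\frac1{\Lambda-x}\right)\Lambda_x\\
+\frac{\Lambda(\Lambda-1)(\Lambda-x)}{x^2(x-1)^2}\left(\frac{\kappa^2}2-\frac x{8\Lambda^2}+\frac{x-1}{8(\Lambda-1)^2}+\frac{x(x-1)}{2(\Lambda-x)^2}\right).
\end{multline*}
This proves Theorem~\ref{th3}(c).

\end{document}
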